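\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\newcommand\A{\mathcal A}
\newcommand\B{\mathcal B}
\newcommand\C{\mathcal C}
\newcommand\K{\mathcal K}
\newcommand\V{\mathcal V}
\newcommand\Z{\mathbb Z}
\newcommand\Q{\mathbb Q}
\newcommand\E{\mathbb E}
\newcommand\Ft{\mathbb F_2}
\newcommand\s{\sigma}
\newcommand\az{\A^\Z}
\newcommand\bz{\B^\Z}
\newcommand\Ms{\mathcal M_\sigma}
\newcommand\Mmix{\mathcal M_{\sigma\textrm{-mix}}^{\mathrm{full}}}
\newcommand\meas[1]{\widehat{\delta_{#1}}}
\newcommand\define{\textbf}
\newcommand\Id{\mathrm{Id}}
\newcommand\Enc{\mathrm{Enc}}
\newcommand\Dec{\mathrm{Dec}}
\DeclareMathOperator\Lim{Lim}
\newcommand\step[1]{\medskip\noindent\textbf{#1}\ }

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
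\newtheorem{claim}{Claim}
\newtheorem{fact}{Fact}
\newtheorem{open}{Open question}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem*{remark}{Remark}

\title[Disconnected sets of limit measures]{Chain transitivity and disconnected sets of limit measures of cellular automata}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{37B10, 37B15, 37B65, 03D78}
\keywords{Cellular automata, limit measures, chain transitivity, computability, entropy}

\begin{document}

\begin{abstract}
Hellouin de Menibus and Sablik characterised the connected sets of measures that occur as the set of limit points of a cellular automaton iterated on a random configuration, and asked what happens without connectedness. A set of limit points is always $\Pi_2$-computable and chain transitive under the action of a cellular automaton. We prove that these two conditions are sufficient, for every compact set, once the set is multiplied by a fixed Bernoulli measure. This characterises sets of limit measures, together with the dynamics they carry, up to affine conjugacy. We then remove the Bernoulli factor for sets of measures of zero entropy and for sets with finitely many non-isolated points. In particular, a finite set is reachable exactly when its elements are limit-computable and cyclically permuted by a cellular automaton. Whether the factor can always be removed is left open.
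\end{abstract}

\maketitle

\section*{Introduction}

A cellular automaton $F$ acts on shift-invariant probability measures. Its long-term behaviour on a random configuration of law $\mu$ is summarised by the set $\V(F,\mu)$ of limit points of the sequence $(F_*^t\mu)_t$. We study the inverse problem: which sets of measures have this form when $\mu$ is simple, for instance the uniform Bernoulli measure?

Hellouin de Menibus and Sablik \cite{HS} solved this problem for connected sets. They showed that $\V(F,\mu)$ is $\Pi_2$-computable when $\mu$ is computable. Conversely, they realised every nonempty, compact, connected, $\Pi_2$-computable set by an automaton with auxiliary states, from every $\psi$-mixing measure of full support. Their construction was carried over to higher dimensions in \cite{DH} and to zero-noise limits in \cite{MS}, again for connected sets.

A set of limit measures need not be connected, and its general description is Open question~3 of \cite{HS}. The only results we know in this direction are in the same paper:
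\begin{itemize}
\item a finite set of limit measures is cyclically permuted by the automaton (Proposition~12);
\item finitely many connected sets can be reached if they are permuted by an automaton $G$ that satisfies $G^p=\Id$ on all configurations (Example~3);
\item some sets of limit measures have infinitely many components (Example~4, where only a part of the set is prescribed).
\end{itemize}

The condition that replaces connectedness is dynamical. Like any $\omega$-limit set, $\V(F,\mu)$ is chain transitive, and for the identity map chain transitivity is connectedness. The difficulty lies in the converse. To reach a connected set, an automaton may leave most cells unchanged and rewrite the configuration at leisure. To reach a set $\K$ that is chain transitive for $G$, it must apply $G$ at every step to almost every cell. Now $G$ may spread errors at linear speed, and it may have no periodic configuration whose orbit stays near $\K$. A sample that must remain correct for $T$ steps may then need size of order $T$, so fetching it takes as long as using it.

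\medskip

In Section~\ref{sec:obstructions} we state the obstructions and put them in an effective form. In Section~\ref{sec:construction} we show that they are the only ones, up to a product with a Bernoulli measure $\lambda$ that depends only on the alphabet: a compact set $\K$ is $\Pi_2$-computable and chain transitive for $G$ if and only if $\K\otimes\lambda$ is the set of limit measures of an extension of $G\times\Id$ (Theorem~\ref{thm:main}). No hypothesis is made on $G$ or on the topology of $\K$. The samples are kept in advance, encrypted, in the Bernoulli layer.

In Section~\ref{sec:removing} we remove the factor $\lambda$ when the measures of $\K$ have zero entropy, and when the backward orbits in $\K$ converge to periodic orbits of a common period (Theorem~\ref{thm:exact}). The second case contains the realisation of connected sets in \cite{HS}. It rests on a result of independent interest: every cellular automaton has an extension in which all its invariant measures are approximated by periodic orbits (Proposition~\ref{prop:hold}).

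Section~\ref{sec:problems} draws the consequences:
\begin{itemize}
\item a characterisation of the reachable sets among sets of measures of zero entropy, and among sets with finitely many non-isolated points (Corollary~\ref{cor:classes});
\item a characterisation of the finite reachable sets (Corollary~\ref{cor:finite});
\item the realisation of every nonempty $\Pi_2$-computable compact set as a letter-to-letter image of a set of limit measures (Corollary~\ref{cor:proj}).
\end{itemize}
We do not know whether $\lambda$ can be removed in all cases, so the question of \cite{HS} is answered here completely up to conjugacy, and exactly only within these classes. We do not address rates of convergence, or initial measures that are merely ergodic.

The idea of erasing the initial configuration by comparing the ages of signals comes from \cite{DPST}; see also \cite{BDPST}. The rule by which areas of computation merge, and the use of a firing squad to disconnect a set of limit measures, come from \cite{HS}. Proposition~\ref{prop:hold} uses hashing by convolution \cite{MNT}, the argument of the leftover hash lemma \cite{ILL} and Marton's inequality \cite{Marton}.

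\section{Definitions}

\subsection{Cellular automata and measures}

Alphabets are finite and logarithms are in base $2$. A \define{cellular automaton} on $\A$ is a continuous map $F:\az\to\az$ that commutes with the shift $\s$. It induces a continuous affine map $F_*$ on the compact set $\Ms(\az)$ of $\s$-invariant probability measures. We use the distance
\[d(\mu,\nu)=\sum_{n\geq1}2^{-n}\max_{u\in\A^n}|\mu([u])-\nu([u])|,\]
which is convex and at most $1$. We write $\V(F,\mu)$ for the set of limit points of $(F_*^t\mu)_t$. For sets $X_k$ of measures we put $\Lim X_k=\bigcap_N\overline{\bigcup_{k\geq N}X_k}$.

If $\B\subset\A$, we regard $\Ms(\bz)$ as a subset of $\Ms(\az)$. We call $F$ an \define{extension} of an automaton $G$ on $\B$ if $F=G$ on $\bz$. Composing with a power of $\s$ does not change the action on measures. So whenever we need an extension of $G$, it is enough to extend some $\s^j\circ G$.

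For a nonempty word $w$, let $\meas w$ be the invariant measure carried by the shifts of the periodic configuration $w^\infty$. These measures are dense. We write $G(w)$ for the word of length $|w|$ such that $G(w)^\infty=G(w^\infty)$. Three elementary properties will be used without comment.
\begin{itemize}
\item Two stationary processes that can be coupled so as to differ at each site with probability at most $\eta$ are at distance at most $2\eta$.
\item If $w=w_1\cdots w_k$, then $\meas w$ is within $k/|w|$ of $\sum_i\frac{|w_i|}{|w|}\meas{w_i}$.
\item The distance between two rational convex combinations of measures $\meas w$ is a rational number that can be computed exactly, since the maximum in the definition of $d$ is eventually constant.
\end{itemize}

We write $H$ for Shannon entropy and $H_m(\nu)$ for the entropy of $m$ consecutive letters under $\nu$. The sequence $H_m(\nu)/m$ decreases to the entropy of $\nu$. A measure $\mu$ is \define{$\psi$-mixing} if $\psi(n)\to0$, where $\psi(n)$ is the supremum of $|\mu(A\cap B)/\mu(A)\mu(B)-1|$ over events $A$ and $B$ of positive measure depending on the coordinates $\leq0$ and $\geq n$ respectively. The set of $\psi$-mixing measures of full support is $\Mmix(\az)$.

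\subsection{Standard devices}

A cellular automaton can simulate a Turing machine on one of its layers. We also use the following two results.

\begin{fact}[Firing squad \cite{Mazoyer}]\label{fact:squad}
There is a cellular automaton in which a line of $\ell\geq2$ quiescent cells, activated at its left end, enters a firing state simultaneously and for the first time after exactly $2\ell-2$ steps.
\end{fact}

If the firing state is treated as the initial state of the line, the squad fires periodically, with period $2\ell-2$.

\begin{fact}[Queues, see \cite{Kutrib}]\label{fact:queue}
A finite automaton equipped with a fixed number of queues can be simulated by a cellular automaton without loss of time. The finite automaton stays in one cell, and the space used is proportional to the lengths of the queues.
\end{fact}

\section{Obstructions}\label{sec:obstructions}

\subsection{Computability}

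A measure $\mu$ is \define{computable} if $\mu([u])$ can be computed from $u$ to any given precision. It is \define{limit-computable} if it is the limit of $\meas{w_k}$ for a computable sequence of words $(w_k)$. Following \cite{HS}, a compact set $\K\subset\Ms(\bz)$ is \define{$\Pi_2$-computable} if there is a decidable predicate $\varphi$ such that, for all words $w$ and all $r\in\Q$,
\[d(\meas w,\K)\leq r\iff\forall i\ \exists j\ \varphi(i,j,w,r).\]
The next description is noted in \cite[Section~2.6]{HS}; we recall why it holds.

\begin{proposition}\label{prop:sequence}
A nonempty compact set $\K$ is $\Pi_2$-computable if and only if it is the set of limit points of $(\meas{u_k})_k$ for a computable sequence of words $(u_k)$.
\end{proposition}

\begin{proof}
Given such a sequence, $d(\meas w,\K)\leq r$ holds if and only if for every $i\geq1$ there is $k\geq i$ with $d(\meas w,\meas{u_k})<r+1/i$.

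Conversely, enumerate the pairs $(w_l,r_l)$. One can compute from $k$ a finite set $N_k$ of words whose measures are $1/k$-dense \cite[Section~2.4]{HS}. Accept the pair $(k,u)$, with $u\in N_k$, if $\exists j\ \varphi(i,j,w_l,r_l)$ holds for all $i,l\leq k$ such that $d(\meas u,\meas{w_l})+1/k\leq r_l$. The accepted pairs can be enumerated without repetition, and we list their words. If $d(\meas u,\K)\leq1/k$, then $(k,u)$ is accepted. If $\nu\notin\K$, some $l$ satisfies $d(\nu,\meas{w_l})<r_l<d(\K,\meas{w_l})$. For large $k$, this index excludes all the words whose measure lies in a fixed neighbourhood of $\nu$.
\end{proof}

\subsection{Chain transitivity}

\begin{definition}
Let $G$ be a cellular automaton. A \define{$\delta$-chain} is a sequence $\nu_0,\dots,\nu_l$, with $l\geq1$, such that $d(G_*\nu_j,\nu_{j+1})\leq\delta$ for all $j<l$. A nonempty compact set $\K$ is \define{chain transitive} for $G$ if $G_*\K\subset\K$ and, for every $\delta>0$, each point of $\K$ is joined to each point of $\K$ by a $\delta$-chain in $\K$.
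\end{definition}

Such a set satisfies $G_*\K=\K$. A compact set is chain transitive for the identity if and only if it is connected.

\begin{proposition}[Necessary conditions]\label{prop:necessary}
If $\mu$ is computable, then $\V(F,\mu)$ is $\Pi_2$-computable and chain transitive for $F$. If moreover $\V(F,\mu)\subset\Ms(\bz)$, then it is chain transitive for a cellular automaton on $\B$.
\end{proposition}

\begin{proof}
The first assertion is \cite[Proposition~5]{HS}. The second holds for every $\omega$-limit set \cite{Bowen,HSZ}. Indeed, the orbit of $\mu$ approaches $\V(F,\mu)$ and returns near each of its points, so a late piece of the orbit becomes a $\delta$-chain when each term is replaced by a nearby point of $\V(F,\mu)$. For the last assertion, restrict $F$ to $\bz$ and replace every output letter outside $\B$ by a fixed letter of $\B$. This does not change the action on $\V(F,\mu)$.
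\end{proof}

\subsection{Technical characterisation of chain transitive sets}

Our automata will have to wait for arbitrarily long computations to end. We therefore look for pseudo-orbits containing loops that can be repeated at will. Given words $w_k$, an increasing sequence of integers $a_k$ and positive integers $P_k$, define for $s\in\Z$
\[\pi_k(s)=\begin{cases}
G_*^{(s-a_k)\bmod P_k}\,\meas{w_k}&\text{if }s<a_k,\\
G_*^{s-a_k}\,\meas{w_k}&\text{if }a_k\leq s<a_{k+1},\\
G_*^{(s-a_{k+1})\bmod P_{k+1}}\,\meas{w_{k+1}}&\text{if }s\geq a_{k+1}.
\end{cases}\]

\begin{proposition}\label{prop:loops}
If $\K$ is $\Pi_2$-computable and chain transitive for $G$, there is a computable sequence $(w_k,a_k,P_k)$ such that:
\begin{enumerate}
\item[(i)] $\sup_s d(G_*\pi_k(s),\pi_k(s+1))\to0$;
\item[(ii)] $\Lim\pi_k(\Z)=\K$;
\item[(iii)] every positive integer divides $P_k$ for $k$ large enough.
\end{enumerate}
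\end{proposition}

\begin{proof}
Take $(u_k)$ from Proposition~\ref{prop:sequence}. For each $k$, find the largest $i\leq k$ such that $\meas{u_k}$ is joined to $\meas{u_{k+1}}$ by a $1/i$-chain with intermediate terms among $\meas{u_i},\dots,\meas{u_k}$. This is a finite problem, and $i=1$ is always possible. A fixed $i$ is possible for all large $k$: take a fine chain in $\K$ between points close to $\meas{u_k}$ and $\meas{u_{k+1}}$, and approximate its terms by finitely many $\meas{u_j}$, $j\geq i$, that are dense enough in $\K$. Concatenating the chains gives a computable sequence of words $(v_t)$ whose measures have $\K$ as set of limit points, with $d(G_*\meas{v_t},\meas{v_{t+1}})\to0$.

Compute $N_i$ such that among any $N_i$ measures two are within $1/i$ of each other, and put $M_i=N_i\cdot i!$. Start with $a_0=0$ and $P_0=1$. Given $a_k$, let $i=i_k$ be the largest integer at most $k+1$ such that
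\[d(G_*^j\meas{v_a},\meas{v_{a+j}})\leq1/i\qquad\text{for all }a\in[a_k,a_k+M_i]\text{ and }0\leq j\leq M_i.\]
By uniform continuity of $G_*$, we have $i_k\to\infty$. Among the times $a_k+l\cdot i!$ with $1\leq l\leq N_i$, choose two, $a_{k+1}<a_{k+1}+P_{k+1}$, at which the measures $\meas{v_t}$ are within $1/i$ of each other. Put $w_k=v_{a_k}$. Both $a_{k+1}-a_k$ and $P_{k+1}$ are at most $M_i$, so the displayed inequality gives (i) and (ii). Finally $i_k!$ divides $P_{k+1}$.
\end{proof}

\section{Construction of a cellular automaton realising a chain transitive set}\label{sec:construction}

Let $\lambda$ be the uniform Bernoulli measure on $(\B^3)^\Z$, and write $\K\otimes\lambda=\{\nu\otimes\lambda:\nu\in\K\}$.

\begin{theorem}[Realisation of a chain transitive set]\label{thm:main}
Let $G$ be a cellular automaton on $\B$ and let $\K\subset\Ms(\bz)$ be nonempty and compact. The following are equivalent:
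\begin{enumerate}
\item $\K$ is $\Pi_2$-computable and chain transitive for $G$;
\item there is an extension $F$ of $G\times\Id$, on an alphabet $\A\supset\B\times\B^3$, such that $\V(F,\mu)=\K\otimes\lambda$ for every $\mu\in\Mmix(\az)$;
\item there are an extension $F$ of $G\times\Id$ and a computable measure $\mu$ such that $\V(F,\mu)=\K\otimes\lambda$.
\end{enumerate}
\end{theorem}

The map $\nu\mapsto\nu\otimes\lambda$ is an affine conjugacy from $(\K,G_*)$ to $(\V(F,\mu),F_*)$. Up to such a conjugacy, Proposition~\ref{prop:necessary} is therefore a complete characterisation.

\subsection{Overview of the construction}

The construction has three levels.
\begin{description}
\item[Cleaning] A special letter launches signals that erase the rest of the initial configuration.
\item[Sources] Each occurrence of this letter starts a Turing machine. The machines are synchronous and become sparser with time. Each one emits a stream of copies of a finite word, called a module, and changes the module from time to time.
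\item[Scripts] A module runs $G$ on its main layer and overwrites this layer with stored words at prescribed times. Different parts of the module do so at different times, so that few cells are busy at once.
\end{description}
The first two levels do not depend on what the modules do.

\subsection{Cleaning}

\begin{proposition}\label{prop:clean}
Let $F_0$ be a cellular automaton of radius $\rho\geq1$ whose alphabet contains letters $\#$ and $*$, and which fixes $\#^\infty$. Assume that, for $y\in\{\#,*\}^\Z$ and consecutive occurrences $i<j$ of $*$ in $y$, the configuration $F_0^t(y)$ is equal to $\#$ on $]i+\rho t,j[$.

Then $F_0$ has an extension $F$, with a letter $I$, that has the following property. Let $x$ contain infinitely many $I$ on each side, and let $x^\circ$ be obtained by replacing $I$ with $*$ and every other letter with $\#$. For every $i\in\Z$, we have $F^t(x)_i=F_0^t(x^\circ)_i$ for $t$ large enough.
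\end{proposition}

\begin{proof}
We add a layer of signals, which are points moving on the real line in continuous time.
\begin{center}
\begin{tabular}{|c|c|c|c|c|c|c|}\hline
signal&gate&sensor&tail&head&probe&echo\\\hline
speed&$0$&$-2$&$3$&$4$&$8$&$-8$\\\hline
\end{tabular}
\end{center}
A head is armed or unarmed, and an echo is plain or final. When signals meet at a positive time, the following rules are applied in order. Signals created at a meeting take no part in it.
\begin{enumerate}
\item[(R1)] A head destroys tails and echoes. A sensor destroys gates.
\item[(R2)] A probe, a head and a gate together are replaced by a final echo.
\item[(R3)] A probe arms a head. A probe that meets a head or a sensor is replaced by a plain echo.
\item[(R4)] A sensor disarms a head. A tail that meets a sensor emits a probe.
\item[(R5)] A final echo destroys a tail and becomes plain. A plain echo and a sensor destroy each other.
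\item[(R6)] An armed head destroys a gate. A gate that is still present destroys all other signals.
\end{enumerate}
A tail from $\alpha$ and a sensor from $\beta$ create a probe on the line $2\alpha-\beta+8t$. A probe on the line $\pi+8t$ creates an echo on the line $\pi+4(\gamma-\pi)-8t$ if it meets a head from $\gamma$, and on the line $\pi+\frac85(\beta-\pi)-8t$ if it meets a sensor from $\beta$. So if echoes lie in $\frac15\Z$ and the other signals in $\Z$ at time $0$, this remains true at all integer times, and the time-one map is a cellular automaton. Cell $i$ records the signals in $[i,i+1[$.

By (R1), after time $0$ a head never shares a point with a tail, nor a sensor with a gate. We exclude these coincidences from the alphabet, with one exception. The \define{seed} $I$ carries a gate, a sensor, a tail and an armed head at its integer point, and the letter $*$ on the layer of $F_0$.

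Consider consecutive seeds at $0$ and $D$. The head and tail of the first and the gate and sensor of the second are called \emph{true}. We let them evolve together with the arbitrary signals of the cells $1,\dots,D-1$. The next claim shows that different gaps between seeds never interact.

\begin{claim}
No signal leaves $]0,D]$. The true head and the true gate survive until they meet, at time $D/4$, and no head or gate is ever behind the true head. No signal remains after time $D/3$.
\end{claim}

Look first at the region between the true sensor and the true gate. Only heads and tails can enter it, because gates are destroyed, probes are turned back and echoes move away. Heads are disarmed as they enter. A tail from $\alpha$ emits a probe, which can only meet a head that entered before this tail. Since heads destroy the tails they catch, such a head comes from some $\gamma\geq\alpha$, with equality only for the true pair. The meeting would occur at position $D+2(\gamma-\alpha)$. So no head is armed and no echo is created inside the region, and (R2) can apply at $D$ only to the true head. Hence the true sensor and gate survive until time $D/4$, and the gate destroys every other signal that reaches it.

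Now look behind the true head, as long as it survives. Only sensors can get there. Let $\beta_1<\beta_2<\cdots$ be the starting points of those that do. Sensor $j$ meets the true tail at time $\beta_j/5$. The probe then emitted is turned back by sensor $j+1$, or else it arms the true head at position $\beta_j$. In both cases its echo destroys sensor $j$ by time $\beta_j/3$, at a positive position.

Suppose that the true head reaches a gate at $\beta<D$. If it has crossed no sensor, it is armed. Otherwise the last sensor it crossed has $\beta_j<\beta$, since a sensor from beyond $\beta$ would have destroyed the gate. So the head was armed again at $\beta_j$, and no probe meets it at $\beta$. In both cases it destroys the gate and goes on. At $D$, the last sensor crossed is the true one, and (R2) applies. The final echo destroys the true tail at time $3D/11$ and the true sensor at time $D/3$. This proves the claim.

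\medskip
One step of $F$ has two parts. First the signals move for $\rho$ units of time, and a head writes $\#$ in cell $i$ whenever it reaches the point $i$ and survives there. Then $F_0$ is applied, except that each cell reads $\#$ beyond a barrier. The barriers are the left sides of cells containing a gate and the right sides of cells containing a head.

We show by induction that after $t$ steps the layer of $F_0$ agrees with $y^t=F_0^t(x^\circ)$ on $[0,\min(4\rho t,D-1)]$, in every gap. In step $t+1$, the true head writes $\#$ only where $y^t$ is $\#$. The only barriers that matter are then the true head, at $j=4\rho(t+1)$, and the true gate, and they exist only if $j<D$. A cell whose view is cut by the gate reads $\#$ on $[D-\rho,D[$, which agrees with $y^t$. A cell of $]j-\rho,j]$ reads only $\#$ and stays $\#$, which agrees with $y^{t+1}$. This completes the induction, and the claim concludes the proof.
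\end{proof}

\subsection{Sources}

Let $U$ be a cellular automaton on an alphabet $\C$ with a \define{border} letter $\#$. This means that a cell containing $\#$ never changes, and that no cell depends on the cells separated from it by a $\#$. A \define{module} is a word beginning with $\#$. A module followed by a $\#$ evolves independently of its surroundings.

\begin{proposition}\label{prop:sources}
Let $(z_n)$ be modules with $|z_n|\to\infty$, such that $z_n$ is computable from $n$ in space $O(\sqrt n)$, output included. There are an extension $F$ of $U$, on an alphabet $\A$, and times $T_n$ with the following properties.
\begin{itemize}
\item For large $n$, $T_{n+1}-T_n$ is at least $n^6$ and is a multiple of $|z_n|$.
\item Let $\mu\in\Mmix(\az)$. Uniformly in $t\in[T_n,T_{n+1}[$, the measure $F_*^t\mu$ is within $o(1)$ of a convex combination of $U_*^{t-T_n}\meas{z_n}$ and $U_*^{t-T_{n-1}}\meas{z_{n-1}}$. It is within $o(1)$ of the first of these if $t\geq T_n+n^4$.
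\end{itemize}
\end{proposition}

\begin{proof}
We build an automaton $F_0$ with a \emph{stream layer}, on $\C$, and a \emph{machine layer}. The letters of $\C$ are those whose machine layer is blank. The stream layer evolves by $U'=\s^{-1}\circ U$, so modules drift to the right at speed one. The letter $*$ creates a \define{wall} and a Turing machine to its right.

All the machines run the same program, in stages. At the beginning of stage $n$, the \emph{territory} of a machine consists of $n$ cells starting at its wall, the last of which is marked. Apart from this mark and its head, the machine uses only the first $O(\sqrt n)$ cells. We enlarge its tape alphabet so that they always fit in the territory. Stage $n$ has three parts.
\begin{description}
\item[Merging] The head walks to the mark, flags the next cell if it is a wall, and returns. A machine whose wall is flagged erases its territory and disappears. The others wait for as long as this takes, then move their mark one cell to the right.
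\item[Computation] The machine computes $z_{n+1}$ and waits at least $n^6$ steps.
\item[Switch] The machine starts emitting $z_{n+1}$ in place of $z_n$. This is time $T_{n+1}$.
\end{description}
To emit $z_n$, the machine keeps a circular copy of it, folded in two at the beginning of its territory and updated by $U'$ at each step. If $\rho_U$ is the radius of $U$, the first $\rho_U+1$ cells of the stream layer are overwritten at each step with the corresponding letters of this copy. The switch is made by a firing squad covering the old and the new copy. Its length is one more than a multiple of $|z_n|$, and it is launched when the rotating copy has made a whole number of turns. Thus $|z_n|$ divides $T_{n+1}-T_n$. In the finitely many stages where there is not enough room, nothing is emitted.

Machines never write to the left of their wall, so Proposition~\ref{prop:clean} applies. Since $\mu$-almost every $x$ has infinitely many seeds on each side, it is enough to study $F_0^t(x^\circ)$. Let $W_n$ be the set of walls at the beginning of stage $n$. Then $W_1$ is the set of seeds and $W_{n+1}=\{i\in W_n:i-n\notin W_n\}$. The points of $W_n$ are at least $n$ apart, so the density of the machine layer tends to $0$.

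\begin{claim}
With probability $1-o(1)$, the gap of $W_{n+1}$ that contains the origin has length at most $n^4$.
\end{claim}

A gap of $W_{l+1}$ is a gap of $W_l$ preceded by a possibly empty run of gaps of length exactly $l$. So a gap of $W_{n+1}$ is made of one gap between consecutive seeds and of at most $n$ arithmetic progressions of seeds, each with difference at most $n$. Suppose that $[-n^4,n^4]$ contains neither $n$ consecutive cells without a seed, nor such a progression with $n$ terms. Then the gap of the origin has length $O(n^3)$. Choose $q$ such that $\theta=(1+\psi(q))\max(\mu([I]),1-\mu([I]))<1$. By keeping one site out of $q$, we see that each excluded pattern has probability at most $\theta^{\lfloor n/q\rfloor}$. There are $O(n^5)$ of them, which proves the claim.

\medskip
Fix $t\in[T_n,T_{n+1}[$ and move with the stream. In this frame the rule is $U$, and each machine travels to the left, writing a periodic configuration behind it. By the claim, with probability $1-o(1)$ the cell now at the origin was last written after time $t-n^4$. The module being emitted was then $z_n$ or $z_{n-1}$, and it was $z_n$ if $t\geq T_n+n^4$.

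For each machine of $W_{n-1}$, mark its positions in this frame at time $T_{n-1}$, at time $T_n$ if it still exists, and at time $t$ or at its disappearance. The marks have density $O(1/n)$. Consider a cell last written after $T_{n-1}$ and farther than $2\max(|z_{n-1}|,|z_n|)+2\rho_U$ from all marks. Its module and the following $\#$ were written by one machine from one circular copy, and no other machine has touched them since. While the module was being written, it received the correct values on its left and was shielded by $\#$ on its right. It is therefore an exact copy of $U^{t-T_n}(z_n)$ or of $U^{t-T_{n-1}}(z_{n-1})$.

So the origin lies in an exact copy with probability $1-o(1)$. By shift invariance, its position in that copy is uniform. The result follows because $|z_n|\to\infty$.
\end{proof}

\subsection{Scripts}

Fix a cellular automaton $G$ on $\B$. In the proof of Proposition~\ref{prop:scripts} we define a constant $m_0$ and, for $m\geq m_0$, a computable integer $\tau(m)$. Both depend only on $\B$. The number $\tau(m)$ bounds the time needed to write a word that is stored in blocks of length $m$.

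\begin{definition}
An \define{order} is a triple $(y,m,t)$ made of a word $y$ on $\B$, a block length $m\geq m_0$ and a time $t\in\Z$. A \define{thread} $\theta$ consists of three orders $(y_i,m_i,t_i)$ with $t_1<t_2<t_3$, and of two periods $P$ and $P'$ that are positive multiples of $\tau(m_1)$ and $\tau(m_3)$ respectively. The first order is executed at the times $t_1-jP$, the second at time $t_2$, and the third at the times $t_3+jP'$, for $j\geq0$. For $s\in\Z$ we put
\[\theta(s)=G_*^{s-t}\meas y,\]
where $t\leq s$ is the time of the last execution and $y$ is the word of the order executed. The thread is \define{busy} during the $\tau(m_i)$ steps that precede each execution of its $i$-th order.

A \define{script} $\omega$ is a finite list of threads, and $\omega(s)$ is the average of their values $\theta(s)$. We write $\omega^-$ and $\omega^+$ for the periodic sequences that agree with $\omega$ near $-\infty$ and $+\infty$.

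The \define{masked cost} of $\omega$ is the least number that bounds the proportion of busy threads at every time, and $1/m$ for every order $(y,m,t)$. The \define{plain cost} is the least number that also bounds $H_m(\meas y)/m$ for every order.
\end{definition}

\begin{proposition}\label{prop:scripts}
Let $(\omega_k)$ be a computable sequence of scripts such that $\sup_s d(\omega_k^+(s),\omega_{k+1}^-(s))\to0$, and let $\mathcal L=\Lim\omega_k(\Z)$.
\begin{enumerate}
\item If the masked costs tend to $0$, there is an extension $F$ of $G\times\Id$ such that $\V(F,\mu)=\mathcal L\otimes\lambda$ for all $\mu\in\Mmix(\az)$.
\item If the plain costs tend to $0$, there is an extension $F$ of $G$ such that $\V(F,\mu)=\mathcal L$ for all $\mu\in\Mmix(\az)$.
\end{enumerate}
\end{proposition}

\begin{proof}
We define an automaton $U$ with a border letter. Its \emph{main layer} evolves by $G$, a fixed letter being read beyond the borders. In the masked case it has three motionless \emph{store layers} on $\B$. It also has three groups of control layers, one for each order of a thread, and these are blank on the letters of $\B$ or $\B\times\B^3$. A thread is implemented in a \emph{lane}, which is a border followed by $W$ cells. We assume that $W$ is a multiple of all the lengths mentioned below.

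\step{Storage.}
For an order $(y,m,t)$, the lane is cut into \emph{zones} of length $Z=m^2|\B|^m$. Each zone has marked ends and holds a \emph{program}, from which its part of $y^{W/|y|}$ can be recovered.

In the masked case, identify $\B$ with a cyclic group and choose a \emph{key} $\kappa\in\B^m$. The store layer of the order holds the letterwise sum of $y^{W/|y|}$ and $\kappa^{W/m}$. The program is $\kappa$.

In the plain case, take a binary prefix code in which each block $b\in\B^m$ has length at most $2+\min(-\log\meas y([b]),m\log|\B|)$. The program consists of the table of this code, of size $O(Z/m)$, and of the codewords of the $Z/m$ blocks of the zone. It fits in the zone with a bounded number of bits per cell. Averaging over $m$ consecutive rotations of $y^{W/|y|}$, we find one whose codewords have total length at most $(H_m(\meas y)+2)W/m$, and we store that rotation.

In both cases the marks and programs have density $O(c)$, where $c$ is the cost.

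\step{Writing.}
When a zone is triggered, a Turing machine decodes the stored word into a buffer, in time polynomial in $Z$. Meanwhile a second machine counts to $2^Z$ and then launches a firing squad. We choose $m_0$ so that decoding ends first. The shot copies the buffer to the main layer and erases the work done. The whole operation takes a time that depends only on $m$, and $\tau(m)$ is the first multiple of $2Z$ that exceeds this time.

\step{Clocks.}
Zones are triggered by slowed-down firing squads with one soldier per zone. A soldier sends its state to its neighbours by signals of speed one and updates it when theirs arrive. A step of the squad then takes $Z$ steps, and each zone contains $O(1)$ non-blank cells.

If $2Z$ divides $P$, periodic squads of $P/2Z+1$ soldiers give a clock of period $P$. A single squad spanning the lane, activated by a binary counter, gives a clock that fires once. Running a clock for a while beforehand lets us prescribe its phase or its firing time exactly. The first order obeys a periodic clock until a single shot switches it off. The second order obeys a single shot. The third obeys a periodic clock after a single shot has switched it on.

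\step{The modules.}
Run for $\log n$ steps an algorithm that lists the scripts, each followed by the product of all its positive numerical parameters, written in unary. These parameters include the $\tau(m)$, the numbers of keys and the absolute values of the times. Let $k=k(n)$ be the index of the last script completed. Then $k(n)\to\infty$, we have $k(n)-k(n-1)\in\{0,1\}$, and the parameters of $\omega_k$ are at most $\log n$. Let $E_n$ be the first common multiple of the periods of $\omega_k$ above $n^5$, and put
\[\Omega_n(s)=\begin{cases}\omega_k(s-E_n)&\text{if }k(n)>k(n-1),\\ \omega_k^+(s)&\text{otherwise.}\end{cases}\]
Let $W$ be the first admissible width above $n^{1/4}$. Build a lane for each thread of $\omega_k$, delayed by $E_n$. In the second case, use only the third order, switched on from the start. Start the lanes two periods before time $0$, and take their state at time $0$. In the masked case, use one lane for each triple of keys, with multiplicities that give equal weight to all threads. Let $z_n$ be the concatenation of the lanes, repeated so that $|z_n|$ is a multiple of all the periods. This module is computable in space $O(\sqrt n)$.

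At all times $s\geq0$, the main layer of a lane is the one prescribed by its thread, except within $O(\log n)$ cells of the borders. In a lane that is not busy, the control layers have density $O(c)+o(1)$. In the masked case, the main layer does not depend on the keys, while the three store layers are uniform over the choice of keys on every window shorter than the block lengths. Hence
\begin{equation}\label{eq:module}
\sup_{s\geq0}\ d\bigl(U_*^s\meas{z_n},\Omega_n(s)\bigr)\longrightarrow0
\end{equation}
in the plain case, and the same holds with $\Omega_n(s)\otimes\lambda$ in the masked case.

\step{Conclusion.}
Apply Proposition~\ref{prop:sources}. Let $n$ be large, $k=k(n-1)$ and $0\leq s\leq n^4$. The number $T_n-T_{n-1}\geq(n-1)^6$ is a multiple of the periods of $\omega_k$, so $\Omega_{n-1}(T_n-T_{n-1}+s)=\omega_k^+(s)$. On the other hand, $\Omega_n(s)$ is $\omega_k^+(s)$ or $\omega_{k+1}^-(s)$. The two measures in Proposition~\ref{prop:sources} are therefore at distance $o(1)$ whenever both occur. So for $T_n\leq t<T_{n+1}$, the measure $F_*^t\mu$ is within $o(1)$ of $\Omega_n(t-T_n)$, or of its product with $\lambda$. Every value of $\Omega_n$ is a value of $\omega_{k(n)}$, and for large $k$ every value of $\omega_k$ is taken during the first stage that uses it. The result follows.
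\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:proofmain}

Statement (2) implies (3), by taking the uniform Bernoulli measure. If (3) holds, then $\K\otimes\lambda$ is $\Pi_2$-computable and chain transitive for $G\times\Id$ by Proposition~\ref{prop:necessary}. Both properties pass to $\K$ by projection, the first one through Proposition~\ref{prop:sequence}.

Assume (1) and take $(w_k,a_k,P_k)$ from Proposition~\ref{prop:loops}. Suppose that $m\tau(m)$ divides $P_k$ and $P_{k+1}$. For each delay $o=l\tau(m)$ with $0\leq l<m$, consider the thread with periods $P_k,P_{k+1}$ and orders
\[(G^o(w_k),m,a_k+o-P_k),\qquad(G^o(w_k),m,a_k+o),\qquad(G^o(w_{k+1}),m,a_{k+1}+o).\]
Its value at time $s$ is $G_*^o\pi_k(s-o)$. At any time, at most two of these $m$ threads are busy, so their script has masked cost at most $2/m$.

Let $m_k$ be the largest $m\leq k$ for which this divisibility holds and all the threads stay within $1/m$ of $\pi_k(s)$ for all $s$. By periodicity, this is decidable. By (i), (iii) and the uniform continuity of $G_*$, the number $m_k$ exists for large $k$ and tends to infinity. Let $\omega_k$ be the corresponding script. Then $\Lim\omega_k(\Z)=\K$ by (ii). Both $\omega_k^+(s)$ and $\omega_{k+1}^-(s)$ are within $o(1)$ of $G_*^{(s-a_{k+1})\bmod P_{k+1}}\meas{w_{k+1}}$. Proposition~\ref{prop:scripts}(1) gives (2).\qed

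\section{Removing the Bernoulli factor}\label{sec:removing}

A \define{full orbit} in $\K$ is a sequence $(\nu_t)_{t\in\Z}$ in $\K$ with $G_*\nu_t=\nu_{t+1}$. Every point of a chain transitive set lies on a full orbit.

\begin{theorem}\label{thm:exact}
Let $\K\subset\Ms(\bz)$ be $\Pi_2$-computable and chain transitive for $G$. Assume one of the following:
\begin{enumerate}
\item[(a)] every measure of $\K$ has zero entropy;
\item[(b)] there is $p\geq1$ such that, for every full orbit in $\K$, the sequence $(\nu_{-jp})_{j\geq0}$ converges.
\end{enumerate}
Then $G$ has an extension $F$, on an alphabet $\A$, such that $\V(F,\mu)=\K$ for every $\mu\in\Mmix(\az)$.
\end{theorem}

Condition (b) holds in particular if $G_*^p$ is the identity on $\K$, whatever the entropies and whatever $G$ does to configurations.

\subsection{Proof of Theorem~\ref{thm:exact}(a)}

Take the scripts of Section~\ref{sec:proofmain}. The continuous functions $H_m/m$ decrease to $0$ on $\K$. By Dini's theorem, for every $\varepsilon>0$ there are $m'$ and a neighbourhood of $\K$ on which $H_m/m\leq H_{m'}/m'<\varepsilon$ for all $m\geq m'$. The measures of the words in the orders of $\omega_k$ belong to $\pi_k(\Z)$, so they eventually lie in this neighbourhood. Hence the plain costs tend to $0$, and Proposition~\ref{prop:scripts}(2) applies.\qed

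\subsection{Holding a periodic orbit of measures}

When the entropy is positive, a sample can no longer be stored in few cells. We shall instead manufacture each sample from the previous one.

\begin{proposition}\label{prop:hold}
Every cellular automaton $G$ has an extension $\widehat G$ with the following property. If $G_*^p\nu=\nu$ for some $p\geq1$, then for every $\varepsilon>0$ there is a word $y$ such that $d(\widehat G_*^s\meas y,G_*^s\nu)\leq\varepsilon$ for all $s\geq0$.
\end{proposition}

After composing with a shift, we may assume that $G(x)_i$ depends only on $x_{[i-15r,i-13r]}$, for some $r\geq1$. Information then flows to the right. The word $y$ will consist of long \emph{strips}, in which $G$ runs freely, separated by short \emph{stations}. A source feeds the first strip with a time-periodic input. Crossing a strip damages this input around the point where it wraps. The next station recodes what it receives into a fresh input, using only a little stored advice.

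\subsubsection{Reductions}

Our words will begin with a device that ignores everything on its left, so concatenated words evolve independently. It is therefore enough to find a long word $z$ with the right \emph{time averages}: for each $s$, the average of $\widehat G_*^t\meas z$ over the times $t\equiv s\pmod p$ should be close to $G_*^s\nu$. Indeed, the orbit of $z$ is eventually periodic. Replace $z$ by a word of its cycle reached at a time divisible by $p$, let $Q$ be a period divisible by $p$, and take $y=z\,\widehat G^p(z)\cdots\widehat G^{Q-p}(z)$.

Let $\tilde\nu$ be the law of the two-sided space-time diagrams of $G$ whose rows at the times divisible by $p$ have law $\nu$. It is invariant under the $\Z^2$-action generated by $\s$ and by the time shift of $p$ steps. Concatenation realises rational convex combinations. By ergodic decomposition, we may therefore assume that $\tilde\nu$ is ergodic for this action.

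\subsubsection{Columns}

The \define{column} at $i$ is the sequence $c_i=(c_i(t))_{t\in\Z}$, where $c_i(t)$ is the content of $[i-15r,i[$ at time $t$. We embed its alphabet in $\Ft^\kappa$. Its law $\xi$ does not depend on $i$, and is invariant under the time shift of $p$ steps. A cell $j\geq i$ at time $t$ is a function of the letters $c_i(t-s)$ with
\begin{equation}\label{eq:cone}
\frac{j-i+1}{15r}\leq s\leq\frac{j-i}{13r}+1.
\end{equation}

We use the Shannon--McMillan--Breiman theorem for stationary processes \cite{Gray}. As $L\to\infty$ along multiples of $p$, the quantity $-\frac1L\log\xi([c(0)\cdots c(L-1)])$ converges in mean to the entropy per step $h(c)$ of the ergodic component of $c$. The column $c_{i+1}$ is the image of $c_i$ by a sliding block code, so $h(c_{i+1})\leq h(c_i)$ almost surely. These two variables have the same law, so they are equal. By ergodicity of $\tilde\nu$, they are equal to a constant $h\leq\kappa$.

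Fix a large integer $V$ and a small $\gamma>0$. Take a large multiple $m\geq1/\gamma$ of $p$, and put $k=\min(\lceil(h+\gamma)m\rceil,\kappa m)$, so that $hm\leq k\leq(h+2\gamma)m$. By the same theorem, there are maps $\Enc$ from blocks of $m$ column letters to $\Ft^k$, and $\Dec$ in the other direction, such that $\Dec\circ\Enc$ fixes a block with $\xi$-probability at least $1-\gamma$. We apply these maps to longer words block by block.

Finally, let $S$ be a large multiple of $8m$, and put
\[\Delta=S/8,\qquad L=VS.\]
A strip has $21rS$ cells. We have $\frac32-\frac18<\frac{21}{15}<\frac{21}{13}<\frac32+\frac18$. By \eqref{eq:cone}, the letter $c_{i+21rS}(t+3S/2)$ is therefore a function of the letters of $c_i$ on $[t-\Delta,t+\Delta]$. This defines a sliding block code $\Gamma$ that preserves $\xi$. Below, constants in $O(\cdot)$ depend only on $G$, and $o(\cdot)$ refers to $S\to\infty$.

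\subsubsection{Strips and stations}

Besides the main layer, $\widehat G$ has three \emph{delay lines}. On line $q\in\{1,2,3\}$, each cell holds a queue of $q$ letters and, at each step, passes its oldest letter to the cell $21r$ places to its right. The zero letter is blank. A letter sent into a strip on line $q$ thus visits $S$ relay cells and leaves after $qS$ steps. Lines $1$ and $2$ carry vectors of $\Ft^\kappa$. Line $3$ carries a $\kappa\times\kappa$ matrix over $\Ft$ and two marker bits. When three letters enter a cell together, the product of the matrix by the vector of line $1$ is added to the vector of line $2$.

For a word $X$ of $L$ column letters, indexed by $\Z/L\Z$, the \define{packet} $X$ is the following $L$-periodic input to a strip.
\begin{itemize}
\item The column at the left end of the strip is $X$.
\item Line $1$ receives $X(j)$ for $j\in[-2\Delta,2\Delta[$, and $0$ at the other times. We call this part of $X$ its \emph{margin} and denote it by $M$.
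\item Line $2$ receives $0$.
\item Line $3$ receives fixed matrices $g(j)$, to be chosen, and the markers. It receives $0$ outside $[-2S,S]$.
\end{itemize}
The letter that leaves line $2$ at time $3S/2+s$ enters relay $l\in[0,S[$ together with the letter sent on line $1$ at time $s-S/2+l$ and the matrix sent at time $s-S/2-l$. For $s\in[-\Delta,\Delta[$ it meets the whole margin, so its final value is
\begin{equation}\label{eq:hash}
\sum_{j\in[-2\Delta,2\Delta[}g(2s-j-S)\,X(j).
\end{equation}
Let $R$ be the word obtained by keeping $k$ of these bits in each block of $m$ consecutive values of $s$. At the times $3S/2+s$ with $s\in[\Delta,L-\Delta[$, the column at the right end of the strip is the word $Y=(\Gamma X)_{[\Delta,L-\Delta[}$, which is not affected by the wrapping of $X$. Put
\[C(X)=(R,\Enc(Y))\in\Ft^N,\qquad N=kL/m.\]

Stations are made of two kinds of devices, each of which transforms a stream of vectors over $\Ft$ with a constant delay. By Fact~\ref{fact:queue}, a single automaton implements all of them.
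\begin{itemize}
\item Any map $\varphi$ on blocks of length $m$ is performed by a device whose length depends only on $m$. Place in series one unit for each block $b$. This unit keeps $b$ and $\varphi(b)$ in a circular queue, delays the stream by $m$ steps, and adds $\varphi(b)$ on an output track if the incoming block was $b$.
\item An $L$-periodic stream with at most $\beta L$ nonzero letters per period, where $\beta\leq1$, is added by a device of length $O(\sqrt\beta L+1/\sqrt\beta)$. Cut the period into pieces of length $\lceil\beta^{-1/2}\rceil$, which we may assume to divide $S$. Three circular queues respectively count the steps within a piece, tell which pieces are nonzero, and hold the nonzero pieces.
\end{itemize}
A station performs four operations, and lets line $3$ through.
\begin{enumerate}
\item It forms $C(X)$. The first marker tells it which blocks to take from line $2$.
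\item It adds a periodic stream $e$.
\item It applies $\Dec$, sends the result to the main layer, and copies it on line $1$ where the second marker indicates the margin.
\item It adds a periodic stream $f$ to the main layer and to line $1$.
\end{enumerate}
We lengthen the station so that its delay is a multiple of $m$. The stream on line $3$ fixes the time origin of the outgoing packet, which is again a multiple of $m$.

Any packet $X'$ can be produced in this way. Take for $e$ the difference between $C(X)$ and the appropriate rotation of $\Enc(X')$, and let $f$ correct the blocks of $X'$ that $\Dec\circ\Enc$ does not fix. The point is that $e$ and $f$ can be made sparse.

\begin{claim}\label{claim:coupling}
For $S$ large enough, there are matrices $g(j)$ and a coupling of two words $X$ and $X'$, each with the law of $L$ consecutive letters under $\xi$, for which the expected number of nonzero letters of $e$ and $f$ per period is $O(\sqrt\gamma)L$.
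\end{claim}

\begin{proof}
Cut a column $c$ of law $\xi$ into consecutive words of length $L$. The pairs $(Y,M)$ of these words form a stationary process. This process determines $\Gamma c$, because a letter of $\Gamma c$ within $\Delta$ of a cut depends only on the two adjacent margins. Since $\Gamma c$ has law $\xi$, we get $H(Y,M)\geq hL$.

Write $\iota(\cdot)$ for minus the logarithm of the probability of the observed value. We have $\iota(Y,M)\leq\iota(X)$ and $\E|\iota(X)-hL|=o(L)$. Together with $\E\,\iota(Y,M)\geq hL$, this gives $\E|\iota(Y,M)-hL|=o(L)$. The word $Y$ has the law of $L-2\Delta$ letters under $\xi$, so $\E|\iota(Y)-h(L-2\Delta)|=o(L)$. Subtracting,
\[\E\,|\iota(M\mid Y)-2\Delta h|=o(L).\]

Choose the matrices occurring in \eqref{eq:hash} independently and uniformly. Consider a nonzero margin, and let $j_0$ be the least index of a nonzero letter. The sum \eqref{eq:hash} for $s$ contains the term $g(2s-j_0-S)X(j_0)$, whose matrix occurs in no earlier sum. So these sums are independent and uniform. By linearity, two distinct margins give the same $R$ with probability $2^{-b}$, where $b=2\Delta k/m\geq2\Delta h$ is the length of $R$. For given values of $Y$ and $M$, the conditional probability given $Y$ of the resulting value of $R$ therefore has mean over $g$ at most $2^{-\iota(M\mid Y)}+2^{-b}$. By Jensen's inequality,
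\[\E_g\,H(R\mid Y)\geq\E\min(\iota(M\mid Y),b)-1\geq2\Delta h-o(L).\]
Fix $g$ for which $H(R\mid Y)$ is at least this large. Then $H(Y,R)\geq hL-o(L)$.

By Fano's inequality, applying $\Enc$ loses at most $1+\gamma\kappa m$ bits of entropy per block. Since $N\leq(h+2\gamma)L$, both $C(X)$ and $\Enc(X')$ have entropy at least $N-O(\gamma)L$. Marton's inequality \cite{Marton} says that a random word of $\Ft^N$ with entropy at least $N-D$ can be coupled with a uniform word so that their expected Hamming distance is at most $\sqrt{ND}$. Couple $C(X)$ and the rotation of $\Enc(X')$ with the same uniform word. This gives the bound for $e$. The stream $f$ has at most $\gamma L$ nonzero letters on average.
\end{proof}

\subsubsection{Proof of Proposition~\ref{prop:hold}}

Iterating the coupling of Claim~\ref{claim:coupling} gives a Markov chain of words $X_1,\dots,X_{V^2}$, all with the same law. Let $z$ consist of a source that emits the packet $X_1$, followed by $V^2$ strips, separated by stations that turn $X_j$ into $X_{j+1}$. The source is a device of the second kind with $\beta=1$ that ignores its input, so it has length $O(L)$.

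Choose $\gamma$ small enough in terms of $V$. By Markov's inequality, with probability at least $1/2$ all the streams $e$ and $f$ have at most $V^{-4}L$ nonzero letters per period. The stations then have length $O(S/V)+o(S)$. So the source and the stations occupy a proportion $O(1/V)+o(1)$ of $z$.

After a transient, strip $j$ is $L$-periodic in time. During the interval $[4S,L-2S[$ of the period of its packet, its delay lines are blank. By \eqref{eq:cone}, its main layer during this interval is a function of $X_j$, and has the law of a rectangle of the same size under $\tilde\nu$. We apply the mean ergodic theorem for $\Z^2$-actions to these $V^2$ rectangles. With probability $1-o(1)$, in each of them and for each $s$, the frequencies of words in the rows $t\equiv s\pmod p$ approximate $G_*^s\nu$ within $1/V$.

For large $S$, some realisation of the chain has both properties. The time averages of the corresponding word $z$ are within $O(1/V)$ of the measures $G_*^s\nu$. Since $V$ is arbitrary, the proposition follows.\qed

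\subsection{Proof of Theorem~\ref{thm:exact}(b)}

Let $\Phi=\{\nu\in\K:G_*^p\nu=\nu\}$. The limit of $(\nu_{-jp})_j$ belongs to $\Phi$, and we call it the \define{origin} of the full orbit $(\nu_t)$. The set of limit points of a forward orbit in $\K$ is closed and contains a full orbit, so it meets $\Phi$.

For $\nu,\nu'\in\Phi$, an \define{$\eta$-link} from $\nu$ to $\nu'$ is a full orbit in $\K$ with origin $\nu$, together with a time $J$ such that $d(\nu_J,\nu')\leq\eta$. Its \define{path} is the sequence equal to $\nu_s$ for $s\leq J$ and to $G_*^{s-J}\nu'$ for $s>J$.

\begin{claim}\label{claim:links}
For every $\eta>0$, each point of $\Phi$ is joined to each point of $\Phi$ by a finite sequence of $\eta$-links. One of their paths can be required to visit any given point of $\K$.
\end{claim}

\begin{proof}
Let $\mathcal R$ be the set of points of $\Phi$ that can be reached from $\nu$, and suppose that $\Phi'=\Phi\setminus\mathcal R$ is nonempty. Periodic orbits are links, so $\mathcal R$ is invariant and is at distance at least $\eta$ from $\Phi'$. Take a $\delta$-chain from $\nu$ to $\Phi'$. Stop it the first time it comes within $\eta/2$ of $\Phi'$, call this time $0$, and extend it to the past by the periodic orbit of $\nu$. As $\delta\to0$, a subsequence of these chains converges to the past of a full orbit such that
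\[d(\nu_0,\Phi')\leq\eta/2\leq d(\nu_t,\Phi')\qquad\text{for all }t<0.\]
Its origin is not in $\Phi'$, so it is in $\mathcal R$. This gives a link from $\mathcal R$ to $\Phi'$, a contradiction.

For the second assertion, a full orbit through the given point has its origin in $\Phi$ and comes within $\eta$ of $\Phi$ at arbitrarily late times.
\end{proof}

We now follow a link by a script for the automaton $\widehat G$ of Proposition~\ref{prop:hold}. A sample of the orbit may take far longer to write than it remains useful. But the orbit stays close to a periodic one during its whole past, so the threads can join it one after another, as early as necessary.

\begin{claim}\label{claim:follow}
For every $\varepsilon>0$ there is $\eta>0$ such that the path of any $\eta$-link is within $2\varepsilon$, at all times, of a script for $\widehat G$ of plain cost at most $\varepsilon$.
\end{claim}

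\begin{proof}
By Proposition~\ref{prop:hold} and the compactness of $\Phi$, we can choose from a finite set, for each $\nu\in\Phi$, a word $y_\nu$ with $d(\widehat G_*^s\meas{y_\nu},G_*^s\nu)\leq\varepsilon$ for all $s\geq0$. Since $H_m(\meas y)\leq\log|y|$, a block length $m\geq(1+\log|y|)/\varepsilon$ is large enough for a word $y$. Fix one $m$ that suits all the $y_\nu$. Put $q=\lceil3/\varepsilon\rceil$, $\tau'=p\,\tau(m)$ and $P=q\tau'$. Choose $\eta$ so that two measures within $\eta$ of each other remain within $\varepsilon$ during $P$ iterations of $G_*$.

Consider an $\eta$-link from $\nu$ to $\nu'$. Choose $s_1>-J$ such that $d(\nu_s,G_*^{s\bmod p}\nu)\leq\varepsilon$ for all $s\leq-s_1$. For $l=1,\dots,q$ in turn, make the following choices.
\begin{itemize}
\item Choose a word $x_l$ on $\B$ whose orbit of measures, started at time $-s_l$, stays within $\varepsilon$ of $(\nu_s)$ until time $J+P$.
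\item Choose a block length $m_l$ that is large enough for $x_l$.
\item Put $s_{l+1}=s_l+\tau(m_l)$.
\end{itemize}
Let $t_0\leq-s_q$ be a multiple of $p$. Thread $l$ has both periods equal to $P$, and its orders are
\[(y_\nu,m,t_0-l\tau'),\qquad(x_l,m_l,-s_l),\qquad(y_{\nu'},m,J+l\tau').\]
It is within $\varepsilon$ of $G_*^{s\bmod p}\nu$ before time $-s_l$, of $\nu_s$ from then until $J+l\tau'$, and of $G_*^{s-J}\nu'$ afterwards. So it is always within $2\varepsilon$ of the path. For each of the three orders, the busy intervals of different threads are disjoint. The proportion of busy threads is therefore at most $3/q\leq\varepsilon$.
\end{proof}

It remains to choose scripts computably. Take $(u_k)$ from Proposition~\ref{prop:sequence}. Let $b_k$ be a word $u_j$ such that $i\leq j\leq k$ and $d(G_*^p\meas{u_j},\meas{u_j})\leq1/i$, for the largest possible $i$. Since $\Phi$ is nonempty, this $i$ tends to infinity, so $d(\meas{b_k},\Phi)\to0$.

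Say that a finite sequence of scripts for $\widehat G$ is \emph{$(i,k)$-good} if the following conditions hold.
\begin{itemize}
\item Its plain costs are at most $1/i$, and consecutive scripts $\omega,\omega'$ satisfy $\sup_sd(\omega^+(s),\omega'^-(s))\leq1/i$.
\item Each of its values is within $1/i$ of one of $\meas{u_i},\dots,\meas{u_k}$, and some value is within $1/i$ of $\meas{u_k}$.
\item For its first script, $\omega^-(s)$ is within $1/i$ of $G_*^{s\bmod p}\meas{b_k}$ for all $s$. For its last script and some integer $J$, $\omega^+(s)$ is within $1/i$ of $G_*^{(s-J)\bmod p}\meas{b_{k+1}}$ for all $s$.
\end{itemize}
These conditions are decidable. They involve finitely many rational distances, and comparisons of rational numbers with entropies of rational distributions.

Fix $i$. Apply Claims~\ref{claim:links} and~\ref{claim:follow} with $\varepsilon$ much smaller than $1/i$, to the starting points, visited points and end points in a fine finite net of $\Phi\times\K\times\Phi$. Shift consecutive scripts in time so that their phases agree. This gives finitely many sequences of scripts, one of which is $(i,k)$-good for each large $k$.

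Now enumerate all finite sequences of scripts. For each large $k$, choose among the first $k$ of them one that is $(i,k)$-good with $i\leq k$ maximal. This $i$ tends to infinity with $k$. Shift the chosen sequences in time so that their phases agree, and concatenate them. We obtain a computable sequence of scripts that satisfies the hypotheses of Proposition~\ref{prop:scripts}(2) for $\widehat G$, with $\mathcal L=\K$.\qed

\section{Problems solved with this construction}\label{sec:problems}

Call a set $\K\subset\Ms(\bz)$ \define{reachable} if $\K=\V(F,\mu)$ for a cellular automaton $F$ on an alphabet containing $\B$ and a computable measure $\mu$. In each result below, the automaton obtained works for all $\psi$-mixing measures of full support, and in particular for the uniform Bernoulli measure.

\subsection{Characterisation of reachable sets}

\begin{corollary}\label{cor:classes}
Let $\K\subset\Ms(\bz)$ be nonempty and compact. Assume that all its elements have zero entropy, or that it has finitely many non-isolated points. Then $\K$ is reachable if and only if it is $\Pi_2$-computable and chain transitive for some cellular automaton on $\B$.
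\end{corollary}

\begin{proof}
The conditions are necessary by Proposition~\ref{prop:necessary}, and sufficient in the first case by Theorem~\ref{thm:exact}(a). In the second case we check condition (b). A periodic orbit made of isolated points cannot be left by fine chains, so it is all of $\K$. Hence $\K$ contains finitely many periodic orbits. Let $p$ be a common period.

Given a full orbit, let $\Lambda$ be the set of limit points of $(\nu_{-t})_{t\geq0}$. If a measure occurs infinitely often in this sequence, the orbit is periodic. Otherwise $\Lambda$ consists of non-isolated points. In both cases $\Lambda$ is finite and $G_*\Lambda=\Lambda$, so $G_*^p$ is the identity on $\Lambda$. The sequence $(\nu_{-jp})_j$ thus has finitely many limit points and steps that tend to $0$, so it converges.
\end{proof}

For finite sets we obtain the full converse of \cite[Proposition~12]{HS}.

\begin{corollary}\label{cor:finite}
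A nonempty finite subset of $\Ms(\bz)$ is reachable if and only if its elements are limit-computable and are cyclically permuted by a cellular automaton on $\B$.
\end{corollary}

\begin{proof}
A finite set is chain transitive exactly when it is a cycle. If a cycle of length $p$ is equal to $\V(F,\mu)$, each of its elements is the limit of a sequence $(F_*^{tp+j}\mu)_t$, so it is limit-computable \cite[Proposition~3]{HS}. Conversely, suppose that $\meas{w_k}$ converges to an element of a cycle of $G_*$ of length $p$. The words $G^j(w_k)$, for $0\leq j<p$, show that the cycle is $\Pi_2$-computable, and Corollary~\ref{cor:classes} applies.
\end{proof}

\begin{remark}
Let $\K_0$ be a nonempty, compact, connected, $\Pi_2$-computable set on which $G_*^p$ is the identity. Then $\K_0\cup G_*\K_0\cup\dots\cup G_*^{p-1}\K_0$ is $\Pi_2$-computable and chain transitive, so it is reachable by Theorem~\ref{thm:exact}(b). For $G=\Id$ this is \cite[Corollary~2]{HS}. Example~3 of \cite{HS} treats the case where $G^p$ is the identity on configurations.
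\end{remark}

\begin{example}[A Cantor set of limit measures]
Let $G$ be the periodic firing squad, with a border letter. Let $w_k$ be a border followed by a squad of $2^{k-1}+1$ cells, which has period $2^k$. To a $2$-adic integer $a$, associate the measure
\[\nu_a=\sum_{k\geq1}2^{-k}\,G_*^{a\bmod2^k}\meas{w_k}.\]
The measures $G_*^j\meas{w_k}$ with $0\leq j<2^k$ are mutually singular, so $a\mapsto\nu_a$ is a homeomorphism onto its image. This image is a $\Pi_2$-computable set of measures of zero entropy, on which $G_*$ acts minimally, by $a\mapsto a+1$. By Corollary~\ref{cor:classes}, this Cantor set is reachable.
\end{example}

\subsection{Projections}

If some layers are hidden from the observer, even chain transitivity disappears.

\begin{corollary}\label{cor:proj}
A nonempty compact subset of $\Ms(\bz)$ is the image of a reachable set under a letter-to-letter map if and only if it is $\Pi_2$-computable.
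\end{corollary}

\begin{proof}
The condition is necessary by Propositions~\ref{prop:sequence} and~\ref{prop:necessary}. Conversely, take $(u_k)$ from Proposition~\ref{prop:sequence} and $G=\Id$. Let $\omega_k$ be a single thread whose orders have the words $u_k,u_k,u_{k+1}$ and block length $m_0$. Apply the masked construction of Proposition~\ref{prop:scripts}. The costs do not tend to $0$, but they were used only to control the layers other than the main one. So \eqref{eq:module} and the conclusion of that proof hold after projection to the main layer.
\end{proof}

\subsection{The remaining case}

The factor $\lambda$ serves only to store samples. We did without it when the samples can be compressed, and when the automaton can wait near a periodic orbit of measures. Neither method applies to an infinite minimal set of measures of positive entropy.

\begin{open}
Is every nonempty $\Pi_2$-computable compact set that is chain transitive for a cellular automaton reachable?
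\end{open}

By Theorem~\ref{thm:main}, a counterexample would have to depend on how the set sits in the space of measures, and not only on its computability and on the dynamics it carries.

\end{document}
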